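\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Par}[1]{\left(#1\right)}
\newcommand{\hl}{\hat{\ell}}
\newcommand{\hq}{\hat{q}}
\title{Semi-Streaming Bipartite Matching\\in Optimal Space without Area Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that a $(1-\eps)$-approximate maximum matching in a bipartite graph can be found deterministically in $O(\eps^{-1}\log n)$ streaming passes, $O(n)$ words of space, and $O(m\eps^{-1}\log^2 n)$ work. This implies the main theorem of Assadi, Jambulapati, Jin, Sidford, and Tian~\cite{AJJST22}, whose known proofs rely on area-convex solvers for box-simplex games. Our algorithm iterates three explicit update rules. A short argument shows that no vertex ever carries more than four units of edge weight, and one potential function then gives the approximation ratio. The only outside results used are K\H{o}nig's theorem and, for the work bound, dynamic trees.
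\end{abstract}

\section{Introduction}\label{sec:intro}

We revisit maximum cardinality matching (MCM) in a bipartite graph whose edges arrive in a stream. With memory roughly proportional to the number $n$ of vertices, the task is to find a matching within a factor $1-\eps$ of the optimum while reading the stream few times.

Assadi, Jambulapati, Jin, Sidford, and Tian~\cite{AJJST22} showed that $O(\eps^{-1}\log n\log\eps^{-1})$ passes suffice for a deterministic algorithm with $O(n)$ words of memory, the amount needed to hold the answer. Their proof reduces MCM to a box-simplex game. The game is solved by an extragradient method with a regularizer of the \emph{area-convex} type introduced by Sherman~\cite{Sherman17}, and each step of that method is computed by an inner iterative method. Later work has shortened the inner loop~\cite{JT23} and made the updates local~\cite{CR26}, but has kept area convexity. The known elementary algorithms lose a factor of $\eps^{-1}$, either in passes~\cite{ALT21} or in space~\cite{Assadi24}. This suggests the following question.

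\begin{quote}
\centering\emph{Does an elementary argument give both $O(\eps^{-1}\log n)$ passes and $O(n)$ space?}
\end{quote}

We show that one does. A standard primal-dual iteration with constant step size already converges at this rate on the matching problem, because it keeps the total weight at every vertex bounded by a constant.

\subsection{Problem setup}\label{sec:setup}

The input is a simple bipartite graph $G=(V,E)$ with sides $L$ and $R$, $n$ vertices, $m\ge1$ edges, and maximum matching size $M^*$. An \emph{$\eps$-approximate MCM} is a matching with at least $(1-\eps)M^*$ edges.

\begin{definition}[Semi-streaming model~\cite{FKMSZ05}]
The algorithm knows $V$ and accesses $E$ only through \emph{passes}. Each pass lists the edges once, in an arbitrary order. The memory is limited to $n\log^{O(1)}n$ bits.
\end{definition}

\subsection{Our results}\label{sec:results}

We give a new proof of the following theorem.

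\begin{theorem}[Approximate MCM]\label{thm:main}
For every $\eps\in(0,\frac12]$, an $\eps$-approximate MCM of a bipartite graph can be computed deterministically using $O(\eps^{-1}\log n)$ passes, $O(n)$ words of space, and $O(m\eps^{-1}\log^2 n)$ total work.
\end{theorem}

This is Theorem~1 of~\cite{AJJST22} with a factor $\log\eps^{-1}$ removed from the number of passes. That saving also follows from the solver of Jambulapati and Tian~\cite{JT23}, so our contribution is the algorithm and its analysis. All bounds hold for words of $O(\log n)$ bits, with rounding errors accounted for. Our argument uses the nonnegativity of the matching constraints, and it does not recover the solver for general box-simplex games in~\cite{AJJST22}.

\subsection{Our techniques}\label{sec:approach}

\textbf{Weights, queues, and prices.} Every edge has a weight $x_e$, and the \emph{load} $\ell_v$ of a vertex is the total weight of its edges. Every vertex records its accumulated excess load in a \emph{queue} $q_v$ and charges a \emph{price} close to $q_v$. An edge gains weight when the prices of its endpoints sum to less than one, and loses weight when they sum to more. For intuition, consider the continuous-time version $\dot x_{uv}=x_{uv}(1-q_u-q_v)$, $\dot q_v=\ell_v-1$, with queues stopped at zero. It satisfies
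\[
\frac{d}{dt}\Par{\norm{x}_1+\tfrac12\norm{q}_2^2}=\norm{x}_1-\norm{q}_1 .
\]
If the state stays bounded up to a large time $T$, then the time averages of $x$ and $q$ have nearly equal size. The first is nearly a fractional matching, since no queue has grown large. The second is nearly a fractional vertex cover, since no weight has grown large. By duality, both are nearly optimal.

\textbf{Loads stay bounded.} To obtain $O(\eps^{-1}\log n)$ passes, we must discretize with a constant step. We use the usual ``optimistic'' rule, in which the price is a one-step forecast of the queue. Its analysis needs the change in the loads, measured in $\ell_2$, to be controlled by the relative entropy between consecutive weight vectors. This fails for general weight vectors, which may concentrate on one vertex. Area convexity deals with such vectors by making the regularizer of the prices depend on the loads.

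We observe that such vectors never arise (Lemma~\ref{lem:load}). While a load exceeds $2$, the queue at that vertex grows at a constant rate. After four rounds the price is at least $1$, and then none of the vertex's edges can gain weight, whatever its neighbors charge. In those four rounds the load cannot double.

\textbf{Extracting a matching.} We keep two ideas from~\cite{AJJST22}: edge weights are represented implicitly by numbers stored at the vertices, and the sum of all iterates is compressed into a forest by cancelling cycles. We then apply K\H{o}nig's theorem directly to this forest. The remaining steps of~\cite{AJJST22} are not needed. There is no initial estimate of $M^*$, no reduction of the vertex set, no normalization to a simplex, no inner loop, and no removal of overflow.

\subsection{Previous work}\label{sec:prev}

\textbf{Streaming matching.} Ahn and Guha~\cite{AG18} obtained $O(\eps^{-1}\log n)$ passes with space growing polynomially in $\eps^{-1}$. Assadi~\cite{Assadi24} gave a very simple sampling algorithm with the same number of passes and $O(n/\eps)$ words. His analysis, like ours, uses a minimum vertex cover of the stored subgraph and the exponential growth of weight on uncovered edges. The auction algorithm of~\cite{ALT21} uses $O(n)$ words and $O(\eps^{-2})$ passes, and this number of passes is now known for general graphs with more space~\cite{Terao26,Chen26}. None of these results implies Theorem~\ref{thm:main}. Keeping a streamed fractional matching on a forest appears already in work of Kapralov~\cite{Kapralov13}.

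\textbf{Area convexity.} The analysis in~\cite{AJJST22} imports the convergence of its outer and inner loops from~\cite{CST21,JST19}. The simplest earlier route to Theorem~\ref{thm:main} that we know substitutes the solver of~\cite{JT23} into~\cite{AJJST22}. That solver takes a constant number of inner steps, which are analyzed through relative smoothness and an auxiliary sequence of iterates. Cohen and Roghani~\cite{CR26} recently gave a local area-convex extragradient method for fractional matching. It takes $O(\eps^{-1}\log\Delta)$ rounds for maximum degree $\Delta$ and also needs no estimate of $M^*$.

\textbf{Primal-dual methods.} Our update rules are assembled from known parts. Optimistic steps go back to Popov~\cite{Popov80}, and cancelling their error against the movement of the other player is the technique of Rakhlin and Sridharan~\cite{RS13}. Yu and Neely~\cite{YN17} use a queue plus the latest constraint violation as a multiplier, with a quadratic potential. For optimal transport, Chambolle and Contreras~\cite{CC22} combine entropic and Euclidean steps, with an iteration bound that has an extra factor $\sqrt n$. Li et al.~\cite{LCHCPC23} avoid both that factor and area convexity, using a regularized extragradient method with $O(\eps^{-1}\log n\log^{3/2}(n/\eps))$ iterations. The step that we have not seen elsewhere is the pointwise load bound of Lemma~\ref{lem:load}.

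\section{Preliminaries}\label{sec:prelims}

\textbf{General notation.} We write $a_+=\max(a,0)$. The map $a\mapsto a_+$ is nondecreasing and $1$-Lipschitz. For $x\in\R^E_{\ge0}$ and $v\in V$, let $x(v)=\sum_{e\ni v}x_e$, so that $\sum_v x(v)=2\norm{x}_1$. Superscripts index rounds, and $\sum_t$ ranges over $t=1,\dots,T$.

\textbf{Graphs.} K\H{o}nig's theorem states that a maximum matching and a minimum vertex cover of a bipartite graph have the same size. In particular $m\le nM^*$, because each vertex of a cover meets fewer than $n$ edges.

\textbf{Computation model.} As in~\cite{AJJST22}, space is counted in words of $\Theta(\log n)$ bits, and arithmetic on words takes constant time. We assume $\eps\ge1/n$, since a $\frac1n$-approximate MCM is already maximum. We keep records only for vertices that occur in the stream, in a balanced search tree. A lookup thus costs $O(\log n)$, and a loop over the vertices costs $O(m)$.

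\section{Price dynamics in low space}\label{sec:dynamics}

In this section we define the iteration, prove two bounds on it (Lemmas~\ref{lem:load} and~\ref{lem:potential}), and implement it in a stream (Lemma~\ref{lem:impl}).

\begin{definition}[Price dynamics]\label{def:run}
A \emph{run} of length $T$ starts from weights $x^0_e=\frac1n$ and queues $q^0_v=0$. Writing $\ell^t_v=x^t(v)$ for the loads, it satisfies, for $t=1,\dots,T$,
\begin{align}
\pi^t_v&=\Par{q^{t-1}_v+\tfrac14(\ell^{t-1}_v-1)}_+ &&\text{for } v\in V,\label{eq:price}\\
x^t_{uv}&=x^{t-1}_{uv}\exp\Par{\tfrac14(1-p^t_u-p^t_v)} &&\text{for } uv\in E,\label{eq:weight}\\
q^t_v&=\Par{q^{t-1}_v+\tfrac14(\ell^t_v-1)}_+ &&\text{for } v\in V,\label{eq:queue}
\end{align}
where the prices $p^t_v$ are any numbers with $\pi^t_v\le p^t_v\le\pi^t_v+\frac1{nT}$.
\end{definition}

The tolerance $\frac1{nT}$ only absorbs rounding errors, and on a first reading one may take $p^t=\pi^t$. Unrolling~\eqref{eq:weight} expresses all weights through one number per vertex:
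\begin{equation}\label{eq:implicit}
x^t_{uv}=\frac1n\exp\Par{\tfrac14(t-P^t_u-P^t_v)},\qquad\text{where } P^t_v=p^1_v+\dots+p^t_v .
\end{equation}

\begin{lemma}[Bounded loads]\label{lem:load}
In every run, $\ell^t_v\le4$ for all $v\in V$ and $0\le t\le T$.
\end{lemma}
\begin{proof}
Suppose $\ell^t_v>2$. Since $\ell^0_v<1$, there is a last $s<t$ with $\ell^s_v\le2$. By~\eqref{eq:queue}, the queue of $v$ grows by at least $\frac14$ in each of the rounds $s+1,\dots,t$. For $1\le j<t-s$, equation~\eqref{eq:price} therefore gives $p^{s+j+1}_v\ge q^{s+j}_v\ge\frac j4$, and the bound $p^{s+j+1}_v\ge\frac j4$ is trivial for $j=0$. All prices are nonnegative, so round $s+j+1$ multiplies each weight at $v$ by at most $\exp(\frac14(1-\frac j4))$. This factor is at most $1$ for $j\ge4$. Hence
\[
\ell^t_v\le2\exp\Par{\tfrac14\Par{1+\tfrac34+\tfrac12+\tfrac14}}=2\exp\Par{\tfrac58}<4.\qedhere
\]
\end{proof}

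The next lemma is the discrete form of the identity in Section~\ref{sec:approach}.

\begin{lemma}[Potential]\label{lem:potential}
Let $\Phi^t=4\norm{x^t}_1+2\norm{q^t}_2^2$. In every run and for $1\le t\le T$,
\[
\Phi^t-\Phi^{t-1}\le\norm{x^t}_1-\norm{p^t}_1+\frac1T .
\]
\end{lemma}
\begin{proof}
Let $h_e=\big(\sqrt{x^t_e}-\sqrt{x^{t-1}_e}\big)^2$.

\textbf{Weights.} For $a,b>0$, the inequality $\ln y\ge1-1/y$ at $y=\sqrt{a/b}$ gives
\[
a\ln(a/b)\ge2a-2\sqrt{ab}=a-b+(\sqrt a-\sqrt b)^2 .
\]
Take $a=x^t_{uv}$ and $b=x^{t-1}_{uv}$, so that $4\ln(a/b)=1-p^t_u-p^t_v$. Summing over the edges,
\begin{equation}\label{eq:dx}
4\norm{x^t}_1-4\norm{x^{t-1}}_1\le\norm{x^t}_1-\sum_v p^t_v\ell^t_v-4\norm{h}_1 .
\end{equation}

\textbf{Queues.} Fix $v$ and abbreviate $q=q^{t-1}_v$, $g=\frac14(\ell^{t-1}_v-1)$, $g'=\frac14(\ell^t_v-1)$, and $\pi=\pi^t_v=(q+g)_+$. We have $q+g'\le\pi+g'-g$ and $\pi g=\pi^2-\pi q$. Therefore
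\[
(q^t_v)^2\le(\pi+g'-g)^2=(2\pi q-\pi^2)+2\pi g'+(g'-g)^2\le q^2+2\pi g'+(g'-g)^2 .
\]
Moreover $4\pi g'=\pi(\ell^t_v-1)\le p^t_v(\ell^t_v-1)+\frac1{nT}$, because $0\le p^t_v-\pi\le\frac1{nT}$ and $\ell^t_v\ge0$. Doubling and summing over the vertices,
\begin{equation}\label{eq:dq}
2\norm{q^t}_2^2-2\norm{q^{t-1}}_2^2\le\sum_v p^t_v\ell^t_v-\norm{p^t}_1+\frac1T+\frac18\sum_v(\ell^t_v-\ell^{t-1}_v)^2 .
\end{equation}

\textbf{Cancellation.} By Cauchy--Schwarz and Lemma~\ref{lem:load},
\[
(\ell^t_v-\ell^{t-1}_v)^2\le h(v)\sum_{e\ni v}\Big(\sqrt{x^t_e}+\sqrt{x^{t-1}_e}\Big)^2\le2(\ell^t_v+\ell^{t-1}_v)\,h(v)\le16\,h(v).
\]
Since $\sum_v h(v)=2\norm{h}_1$, the last term of~\eqref{eq:dq} is at most $4\norm{h}_1$. Adding~\eqref{eq:dx} and~\eqref{eq:dq} proves the lemma.
\end{proof}

Algorithm~\ref{alg:dynamics} carries out the dynamics using~\eqref{eq:implicit}. Its output is a stream of pairs $(e,a)$, each meaning ``add weight $a$ to edge $e$''. Let $\delta=(nT)^{-2}$. To \emph{round up} a number $x$ means to return an integer multiple of $\delta$ in $[x,x+2\delta]$.

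\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{The edge stream of $G$, and a number of rounds $T$}
\KwOut{A stream of $mT$ pairs $(e,a)$ with $e\in E$ and $a\ge0$}
In one pass, set $\hl_v\gets\deg(v)/n$, $\hq_v\gets0$, and $P_v\gets0$ for all $v$\;
\For{$t=1,\dots,T$}{
  $P_v\gets P_v+\big(\hq_v+\frac14(\hl_v-1)\big)_+$, and then $\hl_v\gets0$, for all $v$\label{line:price}\;
  \For{each edge $uv$, in one pass}{
    $a\gets\frac1n\exp\big(\frac14(t-P_u-P_v)\big)$, rounded up\label{line:exp}\;
    Add $a$ to $\hl_u$ and $\hl_v$, and output $(uv,a)$\;
  }
  $\hq_v\gets\big(\hq_v+\frac14(\hl_v-1)\big)_+$ for all $v$\;
}
\caption{$\mathsf{PriceDynamics}(G,T)$}\label{alg:dynamics}
\end{algorithm}

\begin{lemma}[Implementation]\label{lem:impl}
For $T\le n^{O(1)}$, Algorithm~\ref{alg:dynamics} uses $T+1$ passes, $O(n)$ space, and $O(mT\log n)$ work. Let $w_e$ be the total weight that it outputs for edge $e$. Then there is a run of length $T$ with
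\begin{equation}\label{eq:loads}
0\le w(v)-\sum_t\ell^t_v\le1\qquad\text{for all } v\in V.
\end{equation}
\end{lemma}
\begin{proof}
Let $p^t_v$ be the amount added to $P_v$ in Line~\ref{line:price} of round $t$. From these prices, define $x^t,\ell^t,q^t,\pi^t$ by the formulas of Definition~\ref{def:run}, in exact arithmetic. Let $\hl^t,\hq^t$ be the stored values after round $t$.

By~\eqref{eq:implicit}, the number rounded in Line~\ref{line:exp} is exactly $x^t_{uv}$, so $0\le\hl^t_v-\ell^t_v\le2n\delta$ for all $t\ge0$. Summing over $t$ gives~\eqref{eq:loads}, as $2nT\delta\le1$. Since $a\mapsto a_+$ is nondecreasing and $1$-Lipschitz, induction on $t$ shows that $\hq^t_v-q^t_v$ and $p^t_v-\pi^t_v$ both lie in $[0,tn\delta/2]\subseteq[0,\frac1{nT}]$. We have therefore defined a run.

By Lemma~\ref{lem:load}, $\hl_v\le5$ throughout, and hence $\hq_v\le T$ and $P_v\le T^2$. These numbers are integer multiples of $\delta/4$, so each is stored exactly in $O(1)$ words.

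It remains to execute Line~\ref{line:exp} in $O(\log n)$ time. By Lemma~\ref{lem:load}, the exponent $y$ is at most $\ln(4n)$. If $y<-\lceil\log_2\delta^{-1}\rceil$, return $\delta$. Otherwise $|y|=O(\log n)$. Then $O(\log n)$ terms of the Taylor series of $\exp(y)$, in $O(\log n)$-bit fixed-point arithmetic, give $x^t_{uv}$ to within $\delta/2$. Add $\delta/2$ and take the least multiple of $\delta$ that is no smaller.
\end{proof}

\section{Approximate maximum cardinality matching}\label{sec:mcm}

Section~\ref{ssec:reduction} shows that any nonnegative vector with the same loads as $w$ is supported on a large matching. Section~\ref{ssec:tools} provides such a vector on a forest, and Section~\ref{ssec:proof} proves Theorem~\ref{thm:main}.

\subsection{Reducing MCM to the price dynamics}\label{ssec:reduction}

\begin{lemma}\label{lem:support}
Fix a run of length $T$, and let $z\in\R^E_{\ge0}$ satisfy $0\le z(v)-\sum_t\ell^t_v\le1$ for all $v$. Then the support of $z$ contains a matching of size at least
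\[
\Par{1-\frac{4\ln(4n)+8}{T}}M^* .
\]
\end{lemma}
\begin{proof}
Sum Lemma~\ref{lem:potential} over $t$. Since $\Phi^0=4m/n\le4M^*$ and $\Phi^T\ge2\norm{q^T}_2^2$,
\begin{equation}\label{eq:sum}
\norm{P^T}_1\le\sum_t\norm{x^t}_1-2\norm{q^T}_2^2+4M^*+1 .
\end{equation}
Every edge has $x^T_{uv}\le4$ by Lemma~\ref{lem:load}, so~\eqref{eq:implicit} gives $P^T_u+P^T_v\ge T-4\ln(4n)$. Summing over a maximum matching of $G$,
\begin{equation}\label{eq:cover}
\norm{P^T}_1\ge(T-4\ln(4n))M^* .
\end{equation}
Let $C$ be a minimum vertex cover of the support of $z$. By~\eqref{eq:queue}, $\sum_t\ell^t_v\le T+4q^T_v$. Thus $z(v)\le T+1+4q^T_v\le T+3+2(q^T_v)^2$, and
\begin{equation}\label{eq:match}
\sum_t\norm{x^t}_1\le\norm{z}_1\le\sum_{v\in C}z(v)\le(T+3)|C|+2\norm{q^T}_2^2 .
\end{equation}
Substitute~\eqref{eq:cover} and~\eqref{eq:match} into~\eqref{eq:sum}. The queues cancel, leaving
\[
(T-4\ln(4n))M^*\le(T+3)|C|+4M^*+1 .
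\]
By K\H{o}nig's theorem, the support of $z$ contains a matching of size $|C|$. In particular $|C|\le M^*$, so the right side is at most $T|C|+8M^*$. Rearranging gives the claim.
\end{proof}

\subsection{Additional tools}\label{ssec:tools}

We use the standard fact that shifting weight around even cycles preserves all loads. The statement below is the unweighted form of the cycle cancelling step in~\cite{AJJST22}, and we prove it in Appendix~\ref{sec:cc}.

\begin{proposition}[Cycle cancelling]\label{prop:cc}
Consider a stream of $N$ pairs $(e,a)$, where $e\in E$ and the $a$ are nonnegative integers whose sum is at most a known bound $W\le n^{O(1)}$. Let $w_e$ be the total weight given to $e$. In $O(n)$ space and $O(N\log n)$ work, one can deterministically compute $z\in\R^E_{\ge0}$ that is supported on a forest and has $z(v)=w(v)$ for all $v$.
\end{proposition}

\subsection{Approximate MCM in optimal space}\label{ssec:proof}

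\begin{maintheorem}[Approximate MCM]
For every $\eps\in(0,\frac12]$, an $\eps$-approximate MCM of a bipartite graph can be computed deterministically using $O(\eps^{-1}\log n)$ passes, $O(n)$ words of space, and $O(m\eps^{-1}\log^2 n)$ total work.
\end{maintheorem}
\begin{proof}
Choose an integer $T\ge(4\ln(4n)+8)/\eps$ with $T=O(\eps^{-1}\log n)$. Since $\eps\ge1/n$, we have $T\le n^{O(1)}$. The algorithm has two steps.
\begin{enumerate}
\item Run Algorithm~\ref{alg:dynamics}, passing each output pair directly to Proposition~\ref{prop:cc}. Measured in units of $\delta$, the weights are integers with sum at most $5nT/\delta$. Let $z$ be the result, in the original units.
\item Return a maximum matching of the forest supporting $z$, found by repeatedly matching a leaf to its neighbor and deleting both.
\end{enumerate}
By Lemma~\ref{lem:impl} and Proposition~\ref{prop:cc}, the vector $z$ satisfies the hypothesis of Lemma~\ref{lem:support}. The output therefore has at least $(1-\eps)M^*$ edges. The first step takes $T+1$ passes, $O(n)$ space, and $O(mT\log n)$ work. The second takes no passes, and time and space linear in the size of the forest.
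\end{proof}

\appendix

\section{Cycle cancelling in low space}\label{sec:cc}

For the work bound we use the dynamic trees of Sleator and Tarjan, in the version of Goldberg, Grigoriadis, and Tarjan that stores a value for each direction of an edge.

\begin{fact}[Dynamic trees~\cite{ST83,GGT91}]\label{fact:trees}
Consider a forest on at most $n$ vertices in which each edge $ij$ carries two $O(\log n)$-bit integers $c(i,j)$ and $c(j,i)$. It can be maintained deterministically in $O(n)$ space, with $O(\log n)$ amortized time for each of the following operations.
\begin{enumerate}
\item Test whether two vertices lie in the same tree, join two trees by an edge with given values, delete an edge, or read the values of an edge.
\item Among the arcs $(i,j)$ of the tree path directed from $u$ to $v$, find one minimizing $c(i,j)$.
\item For every arc $(i,j)$ of that path, subtract a given $\theta$ from $c(i,j)$ and add $\theta$ to $c(j,i)$.
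\end{enumerate}
\end{fact}

The last two are the usual operations on the path from $u$ to the root, after rerooting the tree at $v$.

\begin{proof}[Proof of Proposition~\ref{prop:cc}]
We maintain a forest $F\subseteq E$, initially empty, with weights $z\ge0$ whose loads equal those of the pairs read so far. Let $(uv,a)$ be the next pair, with $u\in L$ and $v\in R$. If $u$ and $v$ lie in different trees, insert $uv$ with weight $a$.

Otherwise, let $e_1,\dots,e_k$ be the path from $u$ to $v$ in $F$. Its length $k$ is odd because $G$ is bipartite. Set
\[
\theta=\min\{a,z_{e_2},z_{e_4},\dots,z_{e_{k-1}}\},
\]
which is $a$ when $k=1$. Add $\theta$ to the odd-numbered edges and subtract it from the even-numbered ones. All weights stay nonnegative, the loads of $u$ and $v$ rise by $\theta$, and no other load changes. If $\theta<a$, some even-numbered edge now has weight zero. Delete it, which separates $u$ from $v$, and insert $uv$ with weight $a-\theta$. In every case $F$ remains a forest and the loads are correct.

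To implement this with Fact~\ref{fact:trees}, store $c(j,i)=z_{ij}$ and $c(i,j)=2W-z_{ij}$ for each edge $ij\in F$ with $i\in L$ and $j\in R$. The path from $u$ to $v$ traverses its even-numbered edges from $R$ to $L$, so those arcs have value $z_e$. Its other arcs have value $2W-z_e\ge W\ge a$. One path minimum therefore finds $\theta$ and the edge to delete, and one path update changes the weights. Each pair costs $O(1)$ operations, and the final weights are read with one operation per edge of $F$.
\end{proof}

\end{document}
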